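\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\kCat}{\kk\text{-}\mathbf{Cat}}
\newcommand{\kTri}{\kk\text{-}\mathbf{Tri}}
\newcommand{\coop}{^{\mathrm{coop}}}
\newcommand{\Oplax}{\overleftarrow{\operatorname{Oplax}}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\prj}{\operatorname{prj}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
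\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Kb}{\mathcal{K}^{\mathrm{b}}}
\newcommand{\Cb}{\mathcal{C}^{\mathrm{b}}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title[Derived equivalences of actions without lifting]{Derived equivalences of actions of a category, without lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be a commutative ring and $I$ a category. Asashiba characterized derived equivalences of oplax functors from $I$ to small $\kk$-categories by means of tilting oplax functors. We give a short proof of his theorem that uses neither dg categories nor a lifting to complexes of bimodules. The two derived categories are embedded, with the same essential image, in the derived category of an ordinary category of chain maps. The proof also shows that the $\kk$-projectivity hypothesis of the theorem can be dropped.
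\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a commutative ring and $I$ is a category. We write $\kCat$ for the 2-category of small $\kk$-categories, and $\kTri$ for that of triangulated $\kk$-categories, $\kk$-linear triangle functors and morphisms of triangle functors. Modules over a small $\kk$-category $\cA$ are contravariant $\kk$-functors to $\kk$-modules. They form the category $\Mod\cA$, whose unbounded derived category we abbreviate to $\cD(\cA)$, and $\prj\cA$ consists of the finitely generated projective ones.

Rickard \cite{Rick} described derived equivalences of rings by tilting complexes, and Keller \cite{Ke1} gave a proof through dg categories that applies to $\kk$-categories; see \cite{JKS} for a survey. Asashiba \cite{Asa1} extended the description to families of $\kk$-categories with an action of $I$, that is, to oplax functors $I\to\kCat$, and used it in \cite{Asa2} to glue derived equivalences. We prove the following form of his theorem (see Definition \ref{dfn:tilting} for the terms).

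\begin{thm}\label{thm:intro}
For $X,X'\in\Oplax(I,\kCat)$ the following conditions are equivalent.
\begin{enumerate}
\item $X$ and $X'$ are derived equivalent.
\item $\Kb(\prj X)\simeq\Kb(\prj X')$ in $\Oplax(I,\kTri)$.
\item $X'$ is equivalent in $\Oplax(I,\kCat)$ to a tilting oplax functor for $X$.
\end{enumerate}
\end{thm}

The original statement \cite[Theorem 5.6]{Asa1} consists of (1)$\To$(2)$\To$(3), and of (3)$\To$(1) under the hypothesis that all morphism modules of all $X'(i)$ are projective over $\kk$. The last implication is the hard one, because the morphisms of a tilting subcategory $\cT$ are homotopy classes and so do not act on complexes. In \cite{Asa1} each $\cT(i)$ is lifted to a complex of bimodules by a categorical version of Keller's theorem \cite{Ke2}, which is proved there with cofibrant resolutions of dg bimodules. The action of each arrow of $I$ is lifted next, and finally the lifts are shown to be coherent. Asashiba and Pan \cite{AP} later treated diagrams of dg categories. Their tilting objects lie in dg categories of dg modules from the start, and they quote the theorem above with its projectivity hypothesis.

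In our proof nothing is lifted. Let $\cT\subseteq\Kb(\prj\cA)$ be a tilting subcategory, and add the contractible complexes to it. Let $\cZ$ be the ordinary $\kk$-category with the same objects and with \emph{all chain maps} as morphisms. Then $\cZ$ does act on complexes, and it has a projection $\pi\colon\cZ\to\cT$. We obtain two functors
\[
\cD(\cA)\xrightarrow{\ M\mapsto\Hom^\bullet(-,M)\ }\cD(\cZ)\xleftarrow{\ \pi^*\ }\cD(\cT),
\]
and we show that both are fully faithful and have the same essential image (Proposition \ref{prp:key}). They are defined on complexes without resolutions or choices. Hence their compatibility with an action of $I$ holds by definition. Apart from the calculus of adjoint functors, we use only three basic facts on derived categories, listed in Section \ref{sec:derived}. In particular, no Morita theorem is assumed.

Several ingredients have earlier sources. Keller's proof \cite[Section 9]{Ke1} passes through the truncation $\tau_{\le0}$ of a dg endomorphism category. Our $\cZ$ takes the place of that dg category, and the truncation reappears as a projective resolution in Lemma \ref{lem:key}. Working with the preimage of a subcategory in a Frobenius category goes back to the realization functor of Keller and Vossieck \cite{KV}, treated in detail by Letz and Sauter \cite{LS}. A related homological study of factor categories, including stable categories, is due to X.~Chen and X.-W.~Chen \cite{CC}. The d\'evissage in Proposition \ref{prp:key} is the usual one (cf.\ \cite[Section 4.2]{Ke1}). Lemma \ref{lem:equiv} is \cite[Lemma 5.1]{Asa1}, a form of Kelly's doctrinal adjunction \cite{Kelly}, and we include a proof. The easy implications (1)$\To$(2)$\To$(3) are proved essentially as in \cite{Asa1}. We have not found Proposition \ref{prp:key}, or its use for this theorem, in the literature.

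Sections \ref{sec:oplax} and \ref{sec:derived} recall the definitions and prove two formal lemmas. Section \ref{sec:chain} contains the homological argument, which concerns a single category. Section \ref{sec:main} proves the theorem.

\section{Equivalences of oplax functors}\label{sec:oplax}

Let $\bfC$ be a 2-category. We write $\circ$ for vertical composition and juxtaposition for horizontal composition. The letters $a,b,c$ always denote arrows $i\xrightarrow{a}j\xrightarrow{b}k\xrightarrow{c}l$ of $I$.

\begin{dfn}
(1) An \emph{oplax functor} $X\colon I\to\bfC$ consists of objects $X(i)$, 1-morphisms $X(a)\colon X(i)\to X(j)$, and \emph{structure 2-morphisms} $\eta_i\colon X(1_i)\To1$ and $\theta_{b,a}\colon X(ba)\To X(b)X(a)$, such that
\begin{gather*}
X(a)\eta_i\circ\theta_{a,1_i}=1=\eta_jX(a)\circ\theta_{1_j,a},\\
X(c)\theta_{b,a}\circ\theta_{c,ba}=\theta_{c,b}X(a)\circ\theta_{cb,a}.
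\end{gather*}

(2) A \emph{1-morphism} $(F,\psi)\colon(X,\eta,\theta)\to(X',\eta',\theta')$ consists of 1-morphisms $F_i\colon X(i)\to X'(i)$ and 2-morphisms $\psi(a)\colon X'(a)F_i\To F_jX(a)$ such that
\begin{align}
F_i\eta_i\circ\psi(1_i)&=\eta'_iF_i,\label{eq:unit}\\
F_k\theta_{b,a}\circ\psi(ba)&=\psi(b)X(a)\circ X'(b)\psi(a)\circ\theta'_{b,a}F_i.\label{eq:mult}
\end{align}
It is \emph{equivariant} if every $\psi(a)$ is invertible. The composite $(F',\psi')(F,\psi)$ is given by $F'_iF_i$ and $F'_j\psi(a)\circ\psi'(a)F_i$.

(3) A \emph{2-morphism} $(F,\psi)\To(F',\psi')$ is a family of 2-morphisms $\zeta_i\colon F_i\To F'_i$ with $\zeta_jX(a)\circ\psi(a)=\psi'(a)\circ X'(a)\zeta_i$.

These data form the 2-category $\Oplax(I,\bfC)$.
\end{dfn}

When the $X(i)$ are categories, any family of full subcategories that is stable under the $X(a)$ defines an oplax functor by restriction. We call it an \emph{oplax subfunctor} of $X$.

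\begin{lem}\label{lem:equiv}
A $1$-morphism $(F,\psi)\colon X\to X'$ is an equivalence in $\Oplax(I,\bfC)$ if and only if it is equivariant and every $F_i$ is an equivalence in $\bfC$.
\end{lem}

\begin{proof}
We use that composing with an equivalence of $\bfC$, on either side, is bijective on 2-morphisms.

($\To$). Let $(G,\phi)$ be a quasi-inverse. Then $G_i$ is a quasi-inverse of $F_i$. The 2-morphisms $F_j\phi(a)\circ\psi(a)G_i$ and $G_j\psi(a)\circ\phi(a)F_i$ are invertible, as they belong to 1-morphisms isomorphic to identities. So $\psi(a)$ has a left inverse and a right inverse.

($\Leftarrow$). Choose equivalences $G_i$ with isomorphisms $\varepsilon_i\colon F_iG_i\To1$, and put $\chi(a):=\varepsilon_j^{-1}X'(a)\circ X'(a)\varepsilon_i$. Then $(FG,\chi)$ is a 1-morphism $X'\to X'$, isomorphic to the identity through $\varepsilon$. There is a unique isomorphism $\phi(a)\colon X(a)G_i\To G_jX'(a)$ with
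\[
F_j\phi(a)\circ\psi(a)G_i=\chi(a).
\]
To check \eqref{eq:mult} for $(G,\phi)$, apply $F_k$ to both sides and precompose with $\psi(ba)G_i$. Both operations are injective. By \eqref{eq:mult} for $(F,\psi)$ and the interchange law, the resulting equation is \eqref{eq:mult} for $(FG,\chi)$, which holds. In the same way $F_i$ and $\psi(1_i)G_i$ turn \eqref{eq:unit} for $(G,\phi)$ into \eqref{eq:unit} for $(FG,\chi)$. Thus $G$ is a 1-morphism with $FG\cong1$. As $G$ satisfies the same hypotheses as $F$, there is also an $H$ with $GH\cong1$. Then $F\cong FGH\cong H$, so $GF\cong1$.
\end{proof}

\section{The derived oplax functor and its right adjoint}\label{sec:derived}

A full triangulated subcategory of a triangulated category with coproducts is \emph{localizing} if it is closed under isomorphisms and coproducts. An object $G$ is \emph{compact} if $\Hom(G,-)$ preserves coproducts. A set of compact objects is a set of \emph{compact generators} if $M=0$ whenever $\Hom(G,M[n])=0$ for all $G$ in the set and all $n\in\bbZ$. For example, the representable modules $h_x:=\cA(-,x)$ are compact generators of $\cD(\cA)$, since $\cD(\cA)(h_x,M[n])=H^nM(x)$. We use the following standard facts.
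\begin{enumerate}
\item[(F1)] A localizing subcategory that contains a set of compact generators is the whole category \cite[Lemma 2.2.1]{SS}.
\item[(F2)] Let $\cK_p(\Mod\cA)$ be the full subcategory of the homotopy category $\cK(\Mod\cA)$ formed by the complexes $P$ with no nonzero morphism to an acyclic complex. For such $P$, morphisms $P\to M$ in $\cK(\Mod\cA)$ and in $\cD(\cA)$ agree, and $\cK_p(\Mod\cA)\to\cD(\cA)$ is an equivalence \cite[Sections 3, 4]{Ke1}.
\item[(F3)] The subcategory $\Kb(\prj\cA)$ of $\cK_p(\Mod\cA)$ is generated by the $h_x$ as a thick subcategory of itself, and up to isomorphism its objects are the compact objects of $\cD(\cA)$ (\cite[Section 5.3]{Ke1}; see also \cite{BN}, \cite[Proposition 6.3]{Rick}).
\end{enumerate}

Restriction of modules along a $\kk$-functor $f$ is an exact functor $f^*$, so it acts degreewise on derived categories. A natural transformation $\alpha\colon f\To g$ gives $\alpha^*\colon g^*\To f^*$. In this way $\cA\mapsto\cD(\cA)$ is a strict 2-functor $\kCat\to\kTri\coop$, where ``coop'' reverses both 1-morphisms and 2-morphisms.

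\begin{dfn}
An object $Y$ of $\Oplax(I,\kTri\coop)$ is called a \emph{contravariant diagram}. It consists of triangle functors $Y(a)\colon Y(j)\to Y(i)$ with $\eta_i\colon1\To Y(1_i)$ and $\theta_{b,a}\colon Y(a)Y(b)\To Y(ba)$. We draw a 1-morphism of contravariant diagrams in the direction of its functors. Thus $(F,\psi)\colon Y'\to Y$ consists of triangle functors $F_i\colon Y'(i)\to Y(i)$ and morphisms $\psi(a)\colon Y(a)F_j\To F_iY'(a)$ with
\begin{equation}\label{eq:contra}
\begin{aligned}
\psi(1_i)\circ\eta_iF_i&=F_i\eta'_i,\\
\psi(ba)\circ\theta_{b,a}F_k&=F_i\theta'_{b,a}\circ\psi(a)Y'(b)\circ Y(a)\psi(b).
\end{aligned}
\end{equation}
For $X\in\Oplax(I,\kCat)$, the 2-functor above gives a contravariant diagram $\cD^*(X)$ with categories $\cD(X(i))$, functors $a^*:=X(a)^*$ and structure morphisms $\eta_i^*$, $\theta_{b,a}^*$. An equivariant 1-morphism $E\colon X'\to X$ gives an equivariant 1-morphism $E^*\colon\cD^*(X)\to\cD^*(X')$.
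\end{dfn}

Given adjunctions $L\dashv R$ and $L'\dashv R'$, the \emph{conjugate} of $\beta\colon R\To R'$ is the composite $\alpha\colon L'\To L'RL\To L'R'L\To L$ of the unit, $\beta$ and the counit. It is characterized by the property that the adjunction isomorphisms identify $\Hom(\alpha P,M)$ with $\Hom(P,\beta M)$. Conjugation preserves identities and reverses both vertical and horizontal composition \cite[IV.7, IV.8]{ML}.

We now recall the oplax functors attached to $X$ in \cite[Sections 3, 4]{Asa1}.

\begin{dfn}
The oplax functor $\Mod X$ consists of the categories $\Mod X(i)$, the left adjoints $a_!$ of the $a^*$, and the conjugates $\eta_{i!}$, $\theta_{b,a!}$ of $\eta_i^*$, $\theta_{b,a}^*$. Applied degreewise, these define $\cC(\Mod X)$ on complexes and $\cK(\Mod X)$ on homotopy categories. Since $a_!h_x\cong h_{X(a)x}$ and $a^*$ is exact, we have oplax subfunctors
\[
\Kb(\prj X)\subseteq\cK_p(\Mod X)\subseteq\cK(\Mod X).
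\]
The \emph{derived oplax functor} $\cD(\Mod X)$ is obtained by transporting $\cK_p(\Mod X)$ along the equivalences of (F2). Its functors are the left derived functors $\bfL a_!$. On objects of $\cK_p$, these functors and the structure morphisms are computed degreewise.
\end{dfn}

To settle questions of size, we take $\prj X(i)$ to be a small full subcategory that contains the $h_x$ and meets every isomorphism class of finitely generated projective modules, and we choose the $a_!$ to preserve these subcategories.

For complexes $P$ and $M$, let $\Hom^\bullet(P,M)$ be the complex with components $\Hom^n(P,M)=\prod_p\Hom(P^p,M^{p+n})$ and differential $f\mapsto d_Mf-(-1)^nfd_P$. The adjunction $a_!\dashv a^*$ gives natural isomorphisms of complexes
\begin{equation}\label{eq:adj}
\Hom^\bullet(a_!P,M)\xrightarrow{\ \sim\ }\Hom^\bullet(P,a^*M),
\end{equation}
which commute with shifts. By the definition of conjugates, they identify
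\begin{equation}\label{eq:conj}
\begin{aligned}
\Hom^\bullet(\eta_{i!}P,M)&\quad\text{with}\quad\Hom^\bullet(P,\eta_i^*M),\\
\Hom^\bullet(\theta_{b,a!}P,M)&\quad\text{with}\quad\Hom^\bullet(P,\theta_{b,a}^*M).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:mates}
If the contravariant diagrams $\cD^*(X)$ and $\cD^*(X')$ are equivalent, then $\cD(\Mod X)\simeq\cD(\Mod X')$ in $\Oplax(I,\kTri)$.
\end{lem}

\begin{proof}
Take $H^0$ in \eqref{eq:adj} and \eqref{eq:conj} with $P$ in $\cK_p$. This shows that $\bfL a_!\dashv a^*$ in $\kTri$, and that the structure morphisms of $\cD(\Mod X)$ are the conjugates of those of $\cD^*(X)$. The same holds for $X'$.

Let $(F,\psi)\colon\cD^*(X')\to\cD^*(X)$ be an equivalence; it is equivariant by Lemma \ref{lem:equiv}. Choose adjoint equivalences $G_i\dashv F_i$ in $\kTri$. The conjugate of $\psi(a)\colon a^*F_j\To F_ia^*$ is an isomorphism of triangle functors
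\[
\phi(a)\colon(\bfL a_!)G_i\To G_j(\bfL a_!).
\]
The conjugates of the equations \eqref{eq:contra} are \eqref{eq:unit} and \eqref{eq:mult} for $(G,\phi)$. So $(G,\phi)\colon\cD(\Mod X)\to\cD(\Mod X')$ is an equivalence by Lemma \ref{lem:equiv}.
\end{proof}

\section{The category of chain maps}\label{sec:chain}

Let $\cA$ be a small $\kk$-category. A full subcategory $\cT$ of $\Kb(\prj\cA)$ is \emph{tilting} if it generates $\Kb(\prj\cA)$ as a thick subcategory and $\Kb(\prj\cA)(V,U[n])=0$ for all $U,V\in\cT$ and $n\ne0$. In this section $\cT$ is a tilting subcategory that contains all contractible complexes in $\Kb(\prj\cA)$, that is, all zero objects.

\begin{dfn}\label{dfn:Z}
Let $\cZ$ be the full subcategory of the category of complexes $\Cb(\prj\cA)$ with the same objects as $\cT$, and let $\pi\colon\cZ\to\cT$ send a chain map to its homotopy class. Let $\cD_0(\cZ)$ be the localizing subcategory of $\cD(\cZ)$ formed by the complexes $N$ such that $N(C)$ is acyclic for every contractible $C\in\cZ$.
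\end{dfn}

For a complex $M$ of $\cA$-modules, $RM:=\Hom^\bullet(-,M)|_{\cZ}$ is a complex of $\cZ$-modules. The objects of $\cZ$ are bounded complexes of finitely generated projectives, so $R$ preserves quasi-isomorphisms and coproducts, as well as shifts and cones. If $C$ is contractible, then $\Hom^\bullet(C,M)$ is acyclic and every $\cT$-module vanishes at $C$. Hence we have coproduct preserving triangle functors
\[
\cD(\cA)\xrightarrow{\ R\ }\cD_0(\cZ)\xleftarrow{\ \pi^*\ }\cD(\cT).
\]
For $U\in\cZ$ put $\underline{h}_U:=\pi^*\cT(-,U)$, a quotient of $h_U=\cZ(-,U)$. Since $\cT$ is tilting,
\begin{equation}\label{eq:RU}
H^0(RU)=\underline{h}_U\qquad\text{and}\qquad H^n(RU)=0\quad(n\neq0).
\end{equation}

\begin{lem}\label{lem:key}
For $U\in\cZ$ and $N\in\cD_0(\cZ)$, evaluation at the class of $1_U$ is a bijection
\[
\ev\colon\cD(\cZ)(\underline{h}_U,N)\longrightarrow H^0N(U).
\]
In particular, the $\underline{h}_U$ are compact generators of $\cD_0(\cZ)$.
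\end{lem}

\begin{proof}
The cycles of degree $0$ in $RU$ form the module $h_U$. So by \eqref{eq:RU} the sequence
\[
\cdots\to\Hom^{-2}(-,U)\to\Hom^{-1}(-,U)\to h_U\to\underline{h}_U\to0
\]
is exact. Each $\Hom^n(-,U)$ is represented by a contractible complex. Indeed, define $C$ by
\[
C^p:=U^{p+n}\oplus U^{p+n+1},\qquad d_C(u,v):=(v,0).
\]
Then $C$ is contractible, so it lies in $\cZ$, and $f\mapsto(f,fd_V)$ is a bijection $\Hom^n(V,U)\to\cZ(V,C)$ that is natural in $V\in\cZ$.

Thus the kernel of $h_U\to\underline{h}_U$ has a resolution $Q=(\cdots\to Q^{-1}\to Q^0)$ by modules $h_C$ with $C$ contractible. The objects $L$ with $\cD(\cZ)(L,N[n])=0$ for all $n$ form a localizing subcategory. It contains these $h_C$, because $N(C)$ is acyclic. So it contains the bounded subcomplexes $Q^{\ge-m}$ of $Q$. It therefore contains their union $Q$, by the exact sequence
\[
0\to\textstyle\bigoplus_mQ^{\ge-m}\xrightarrow{1-\mathrm{incl}}\bigoplus_mQ^{\ge-m}\to Q\to0.
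\]
Now the triangle $Q\to h_U\to\underline{h}_U\to Q[1]$ gives
$\cD(\cZ)(\underline{h}_U,N)\cong\cD(\cZ)(h_U,N)=H^0N(U)$, and this map is $\ev$. The last assertion follows, since the functors $N\mapsto H^nN(U)$ preserve coproducts and together detect zero objects.
\end{proof}

\begin{prp}\label{prp:key}
Both $R\colon\cD(\cA)\to\cD_0(\cZ)$ and $\pi^*\colon\cD(\cT)\to\cD_0(\cZ)$ are triangle equivalences.
\end{prp}

\begin{proof}
Let $F\colon\cE\to\cD_0(\cZ)$ be either functor. For $U\in\cZ$ put $G_U:=U$ if $F=R$, and $G_U:=\cT(-,U)$ if $F=\pi^*$. The $G_U$ are compact generators of $\cE$; in the first case this is because the thick subcategory they generate contains the representable $\cA$-modules. In both cases we have an identification
\begin{equation}\label{eq:ident}
\cE(G_U,M)=H^0(FM)(U),
\end{equation}
natural in $M\in\cE$. We also have $FG_U\cong\underline{h}_U$, with $1_{G_U}$ corresponding to the class of $1_U$. This follows from \eqref{eq:RU} for $R$, and it is the definition of $\underline{h}_U$ for $\pi^*$. By naturality the composite
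\[
\cE(G_U,M)\xrightarrow{\ F\ }\cD(\cZ)(FG_U,FM)\xrightarrow{\ \ev\ }H^0(FM)(U)
\]
is the identification \eqref{eq:ident}. So the first map is bijective by Lemma \ref{lem:key}.

The objects $L$ such that $F$ is bijective on $\cE(L,M)$ for all $M$ form a localizing subcategory of $\cE$. It contains the $G_U$, so $F$ is fully faithful by (F1). The essential image of $F$ is then a localizing subcategory of $\cD_0(\cZ)$ containing the $\underline{h}_U$. By Lemma \ref{lem:key} and (F1) it is all of $\cD_0(\cZ)$.
\end{proof}

\section{Derived equivalences and tilting oplax functors}\label{sec:main}

\begin{dfn}\label{dfn:tilting}
Let $X,X'\in\Oplax(I,\kCat)$.
\begin{enumerate}
\item $X$ and $X'$ are \emph{derived equivalent} if $\cD(\Mod X)\simeq\cD(\Mod X')$ in $\Oplax(I,\kTri)$.
\item A \emph{tilting oplax functor} for $X$ is an oplax functor $\cT\colon I\to\kCat$ such that each $\cT(i)$ is a tilting subcategory of $\Kb(\prj X(i))$, together with an equivariant 1-morphism $\cT\to\Kb(\prj X)$ whose functors are the inclusions.
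\end{enumerate}
\end{dfn}

The tilting oplax functor that we construct for (2)$\To$(3) is an oplax subfunctor of $\Kb(\prj X)$. So the theorem also holds if this is required in the definition.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
(1)$\To$(2). By (F3) the compact objects form an oplax subfunctor $\per X$ of $\cD(\Mod X)$, and $\Kb(\prj X)\to\per X$ is an equivalence by Lemma \ref{lem:equiv}. The same holds for $X'$. Triangle equivalences preserve compactness. Hence an equivalence $\cD(\Mod X)\to\cD(\Mod X')$ restricts, together with its quasi-inverse, to an equivalence $\per X\simeq\per X'$.

\medskip
(2)$\To$(3). For $x\in X'(i)$, both $a_!h_x$ and $h_{X'(a)x}$ represent the functor $M\mapsto M(X'(a)x)$. The resulting isomorphisms $a_!h_x\to h_{X'(a)x}$ make the Yoneda embeddings into an equivariant 1-morphism $X'\to\Kb(\prj X')$. Indeed, $\Hom(-,M)$ turns both sides of \eqref{eq:unit} into $M(\eta'_ix)$, and both sides of \eqref{eq:mult} into $M(\theta'_{b,a}x)$.

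Compose this 1-morphism with an equivalence $\Kb(\prj X')\to\Kb(\prj X)$. By Lemma \ref{lem:equiv} we get an equivariant $E\colon X'\to\Kb(\prj X)$. Each $E_i$ is fully faithful, and its essential image $\cT(i)$ is tilting, since the representable modules form a tilting subcategory. As $a_!E_ix\cong E_jX'(a)x$, the $\cT(i)$ form an oplax subfunctor $\cT$. By Lemma \ref{lem:equiv}, $E\colon X'\to\cT$ is an equivalence.

\medskip
(3)$\To$(1). Compose the given equivalence with the given inclusion. By Lemma \ref{lem:equiv} we get an equivariant $E\colon X'\to\Kb(\prj X)$ such that each $E_i$ is fully faithful with tilting essential image. Now let $\cT(i)$ denote the full subcategory of the objects of $\Kb(\prj X(i))$ that are zero or isomorphic to some $E_ix$. It is tilting, and we let $\pi_i\colon\cZ(i)\to\cT(i)$ be as in Definition \ref{dfn:Z}.

The functor $a_!$ preserves contractible complexes, and $a_!E_ix\cong E_jX'(a)x$. Therefore $\cT$ and $\cZ$ are oplax subfunctors of $\Kb(\prj X)$ and $\cC(\Mod X)$ respectively, and the $\pi_i$ commute strictly with their structure. Since $\cZ(a)$ preserves contractible complexes, the $\cD_0(\cZ(i))$ form a subdiagram $\cD_0$ of $\cD^*(\cZ)$. We claim that there are equivariant 1-morphisms of contravariant diagrams
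\begin{equation}\label{eq:zigzag}
\cD^*(X)\xrightarrow{\ R\ }\cD_0\xleftarrow{\ \pi^*\ }\cD^*(\cT)\xrightarrow{\ E^*\ }\cD^*(X').
\end{equation}
The last two are induced by $\pi\colon\cZ\to\cT$ and $E\colon X'\to\cT$. For the first, take the functors $R_i$ of Section \ref{sec:chain}, and let $\psi(a)$ be the isomorphism \eqref{eq:adj}:
\[
(\cZ(a)^*R_jM)(U)=\Hom^\bullet(a_!U,M)\xrightarrow{\ \sim\ }\Hom^\bullet(U,a^*M)=(R_ia^*M)(U).
\]
The structure morphisms of $\cZ$ are $\eta_{i!}$ and $\theta_{b,a!}$. So the two equations \eqref{eq:contra} for $(R,\psi)$ are exactly the two identifications \eqref{eq:conj}. This proves the claim.

All $R_i$ and $\pi_i^*$ are triangle equivalences by Proposition \ref{prp:key}. The functor $E_i$ is fully faithful, and every nonzero object of $\cT(i)$ is isomorphic to one in its image. Modules vanish on zero objects, so $E_i^*$ is an equivalence on module categories, and hence on derived categories. By Lemma \ref{lem:equiv}, applied to $\bfC=\kTri\coop$, the three 1-morphisms in \eqref{eq:zigzag} are equivalences. By Lemma \ref{lem:mates}, $X$ and $X'$ are derived equivalent.
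\end{proof}

Taking $I$ to be a group, we obtain the following, which is stated in \cite[Section 5]{Asa1} for a field $\kk$.

\begin{cor}
Let $\kk$ be any commutative ring, and let $\cA$ and $\cA'$ be small $\kk$-categories with pseudo-actions of a group $G$. They are derived equivalent as categories with $G$-action if and only if there is a $G$-equivariant fully faithful $\kk$-functor $\cA'\to\Kb(\prj\cA)$ whose essential image is tilting. \qed
\end{cor}

\begin{rmk}
When $I$ has one object and one arrow, Proposition \ref{prp:key} alone gives the hard direction of Rickard's theorem, for unbounded derived categories and over any $\kk$. In the $\kk$-projective case the proof in \cite{Asa1} also realizes the equivalences by complexes of bimodules. That is not part of the theorem, and we do not claim it here.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Asa1} Asashiba, H.:
\emph{Derived equivalences of actions of a category},
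Appl.\ Categ.\ Structures \textbf{21} (2013), 811--836; arXiv:1111.2239.

\bibitem{Asa2} Asashiba, H.:
\emph{Gluing derived equivalences together},
Adv.\ Math.\ \textbf{235} (2013), 134--160.

\bibitem{AP} Asashiba, H.\ and Pan, S.:
\emph{Characterizations of standard derived equivalences of diagrams of dg categories and their gluings},
arXiv:2201.10760, version of December 2025.

\bibitem{BN} B\"okstedt, M.\ and Neeman, A.:
\emph{Homotopy limits in triangulated categories},
Compositio Math.\ \textbf{86} (1993), 209--234.

\bibitem{CC} Chen, X.\ and Chen, X.-W.:
\emph{The lower extension groups and quotient categories},
arXiv:1909.10672.

\bibitem{JKS} Jasso, G., Krause, H.\ and Schroll, S.:
\emph{Rickard's derived Morita theory: review and outlook},
arXiv:2509.06369.

\bibitem{Ke1} Keller, B.:
\emph{Deriving DG categories},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{27} (1994), 63--102.

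\bibitem{Ke2} Keller, B.:
\emph{Bimodule complexes via strong homotopy actions},
Algebr.\ Represent.\ Theory \textbf{3} (2000), 357--376.

\bibitem{KV} Keller, B.\ and Vossieck, D.:
\emph{Sous les cat\'egories d\'eriv\'ees},
C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ \textbf{305} (1987), 225--228.

\bibitem{Kelly} Kelly, G.\ M.:
\emph{Doctrinal adjunction},
in: Category Seminar, Lecture Notes in Math.\ \textbf{420}, Springer, 1974, 257--280.

\bibitem{LS} Letz, J.\ C.\ and Sauter, J.:
\emph{Realization functors in algebraic triangulated categories},
arXiv:2412.07455.

\bibitem{ML} Mac Lane, S.:
\emph{Categories for the working mathematician},
2nd ed., Graduate Texts in Math.\ \textbf{5}, Springer, 1998.

\bibitem{Rick} Rickard, J.:
\emph{Morita theory for derived categories},
J.\ London Math.\ Soc.\ (2) \textbf{39} (1989), 436--456.

\bibitem{SS} Schwede, S.\ and Shipley, B.:
\emph{Stable model categories are categories of modules},
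Topology \textbf{42} (2003), 103--153.

\end{thebibliography}

\end{document}
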